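\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\error}{\mathsf{error}}
\newcommand{\KL}{\mathbf{D}_{KL}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\title{Tight Error Analysis of the\\ Sinkhorn-Knopp Algorithm for Matrix Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sinkhorn-Knopp algorithm tries to give a non-negative matrix prescribed row and column sums by rescaling its rows and its columns in turn. How many iterations does it need, in the worst case, to bring the error down to $\eps$? Chakrabarty and Khanna gave upper bounds for the $\ell_1$-error and the $\ell_2$-error which are quadratic in $1/\eps$. Wang recently showed that on each fixed instance the dependence is eventually at most linear.

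We determine the worst case for the $\ell_1$-error up to an absolute constant, jointly in the accuracy, the number of rows, the sum of the targets, the column sparsity and the range of the entries. We also improve the $\ell_2$ bound, and the result is optimal whenever the largest target is within a constant factor of the average row target. For instance, making an $n\times n$ zero-one matrix doubly stochastic up to $\ell_1$-error $\eps\le 1$ takes $\Theta(n^2/\eps)$ iterations in the worst case. The upper bounds rest on (i) a construction of near-optimal scalings of small range, (ii) a proof that the algorithm competes with every such scaling, and (iii) a dimension-free convergence rate for the $\chi^2$-divergence.
\end{abstract}

\section{Introduction}
An instance of matrix scaling consists of a non-negative $n\times m$ matrix $A$ and targets $r\in\mathbb Z^n_{>0}$, $c\in\mathbb Z^m_{>0}$ with a common sum $h$. One wants to multiply the rows and columns of $A$ by positive numbers so that the row-sums become $r$ and the column-sums become $c$. The Sinkhorn-Knopp algorithm~\cite{SK} enforces the two requirements alternately:
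\[
A^{(0)}_{ij}:=\frac{c_jA_{ij}}{\sum_k A_{kj}},\qquad
B^{(t)}_{ij}:=\frac{r_i}{r^{(t)}_i}A^{(t)}_{ij},\qquad
A^{(t+1)}_{ij}:=\frac{c_j}{c^{(t)}_j}B^{(t)}_{ij},
\]
where $r^{(t)}$ lists the row-sums of $A^{(t)}$ and $c^{(t)}$ the column-sums of $B^{(t)}$. We measure its progress by
\[
\error_1(t):=\|r^{(t)}-r\|_1\qquad\text{and}\qquad \error_2(t):=\|r^{(t)}-r\|_2 .
\]
Call the instance \emph{feasible} if some non-negative matrix with row-sums $r$ and column-sums $c$ vanishes wherever $A$ does. This condition, also known as asymptotic scalability, is weaker than exact scalability, and the errors cannot tend to zero without it.

Let $\rho$ be the largest target, $\Delta$ the largest number of non-zeros in a column of $A$, and $\nu$ the ratio of the smallest non-zero entry of $A$ to the largest. Chakrabarty and Khanna~\cite{CK} proved that on scalable instances
\begin{equation}\label{eq:CK}
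O\Big(\frac{h^2\ln(\Delta\rho/\nu)}{\eps^2}\Big)\qquad\text{and}\qquad
O\Big(\rho h\ln(\Delta\rho/\nu)\Big(\frac1\eps+\frac1{\eps^2}\Big)\Big)
\end{equation}
iterations suffice for $\ell_1$-error and $\ell_2$-error $\eps$, respectively. We show that the true worst case has three regimes. For $0<\delta\le1$, define
\[
\tau(\delta):=\begin{cases}
\dfrac1{\delta^2}\ln\Big(1+\dfrac{\min(\Delta,n\delta)}{\nu}\Big)&\text{if }1/n\le\delta\le1,\\[3mm]
\dfrac n\delta\ln\Big(1+\dfrac1{\nu n\delta}\Big)&\text{if }1/h\le\delta<1/n,\\[3mm]
nh\ln\Big(1+\dfrac h{\nu n}\Big)+\dfrac n\delta&\text{if }\delta<1/h.
\end{cases}
\]
Inspecting the three pieces gives $\tau(\delta/K)\le 3K^2\tau(\delta)$ for $K\ge1$, so dividing $\delta$ by a constant costs only a constant factor. Throughout, $C$ and all implied constants are absolute.

\begin{theorem}\label{thm:upper}
On every feasible instance, the Sinkhorn-Knopp algorithm satisfies the following.
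\begin{enumerate}
\item If $0<\eps\le h$, then $\error_1(t)\le\eps$ for all $t\ge C\,\tau(\eps/h)$.
\item If $0<\eps\le\sqrt{\rho h}$, then $\error_2(t)\le\eps$ for all $t\ge C\,\tau(\eps/\sqrt{\rho h})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $h\ge n\ge36$ and $\Delta\ge2$ be integers, and let $0<\nu\le1$ and $0<\eps\le h/300$. There is a feasible $n\times n$ instance with target sum $h$, with $\rho\le 3h/n$, with at most $\Delta$ non-zeros per column, and with all non-zero entries in $[\nu,1]$, on which $\error_1(t)\le\eps$ implies $t=\Omega(\tau(\eps/h))$. In particular, $\error_2(t)\le\eps/\sqrt n$ implies the same bound on $t$.
\end{theorem}

\noindent
Thus part 1 of Theorem~\ref{thm:upper} is optimal jointly in $n,h,\Delta,\nu,\eps$, and so is part 2 when $\rho=O(h/n)$. In the doubly stochastic case, $h=n$ and the middle regime disappears.

\begin{corollary}\label{cor:ds}
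For feasible $n\times n$ instances with $n\ge 36$ and all targets equal to $1$, the worst-case number of iterations needed for $\ell_1$-error $\eps\le n/300$ is
\[
\Theta\Big(\frac{n^2}{\eps^2}\ln\Big(1+\frac{\min(\Delta,\eps)}\nu\Big)\Big)\ \text{ if }\eps\ge1,
\qquad
\Theta\Big(n^2\ln\frac2\nu+\frac{n^2}\eps\Big)\ \text{ if }\eps<1 .
\]
The same expressions give the worst case for $\ell_2$-error $\eps/\sqrt n$.
\end{corollary}

\begin{remark}
Since $\tau(\delta)=O(\ln(1+\Delta/\nu)/\delta^2)$, Theorem~\ref{thm:upper} contains \eqref{eq:CK}, and it removes the term $1/\eps$ from the second bound. The closest later results are due to Wang. For exactly scalable instances, his Theorem 2.1 in~\cite{Wang1}, which combines~\cite{DGK} and~\cite{KLRS}, gives $O(h^2\ln(h/\nu)/\eps)$ iterations for the $\ell_1$-error in our normalization. For feasible instances he proved the rate $O(\ln t/t)$ in~\cite{Wang1} and then $O(1/t)$ in~\cite{Wang2}, with constants that depend on the targets, the support and the entries. Theorem~\ref{thm:upper} gives $\error_1(t)=O(nh/t)$ after a burn-in of $O(nh\ln(1+h/(\nu n)))$ iterations, and Theorem~\ref{thm:lower} shows that both the coefficient and the burn-in have the right order.

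As for lower bounds, a dependence $\Omega(1/\eps)$ was known~\cite{Soules,KK,QGGU}. For doubly stochastic scaling and small $\eps$, He~\cite{He1} proved $\Omega(n/\eps)$ for the $\ell_1$-error and $\Omega(\sqrt n/\eps)$ for the $\ell_2$-error, even on positive matrices. On feasible instances, Corollary~\ref{cor:ds} raises both by a factor of $n$.
\end{remark}

\begin{remark}
The upper bounds use integrality only in the third line of $\tau$. For arbitrary positive real targets they hold with the second line used for all $\delta<1/n$. Taking $h=\lceil1/\delta\rceil$ in Theorem~\ref{thm:lower} shows that the resulting factor $\ln(1/\delta)$ is necessary, even for zero-one matrices of a fixed size. So the rate $O(1/t)$ of~\cite{Wang2} for the relative error cannot be made uniform in the targets.
\end{remark}

\paragraph{Application to Bipartite Perfect Matching.}
Let $A$ be the adjacency matrix of a bipartite graph with $n$ vertices on each side and no isolated vertex, and let all targets be $1$. Linial, Samorodnitsky and Wigderson~\cite{LSW} showed that $O(n^2\ln n)$ iterations decide whether there is a perfect matching. The logarithm is not needed.

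\begin{corollary}
The graph has a perfect matching if and only if $\error_1(\lceil Cn^2\rceil)\le1$. There are graphs with a perfect matching on which $\Omega(n^2)$ iterations are needed to reach this error.
\end{corollary}
\begin{proof}
If $\error_1(t)\le1$, then every set $S$ of rows has total mass at least $|S|-1/2$ in $A^{(t)}$. It therefore has at least $|S|$ neighbors, and Hall's theorem applies. The rest follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\noindent
Likewise, the $O(\ln\Delta/\eps^2)$ iterations used in~\cite{CK} to reach error $n\eps$, and so to certify an approximate matching, are necessary for $\Delta/n\le\eps\le1/300$.

\subsection{Perspective}
Faster rates are known under additional hypotheses: for positive matrices~\cite{KK,KLRS,DGK}, for dense matrices~\cite{He1}, and in terms of spectral gaps~\cite{QGGU,GQYU,He2}. Other algorithms depend only polylogarithmically on $1/\eps$~\cite{LSW,CMTV,ALOW}. Our hard instances are feasible but not exactly scalable, and we do not determine the worst case within the exactly scalable class. We also leave open whether part 2 of Theorem~\ref{thm:upper} is always optimal when $\rho$ is much larger than $h/n$.

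Several ingredients below are borrowed. That each step lowers a potential by a KL-divergence is the basis of~\cite{AWR,CK}. For the monotonicity of these divergences and its use for the last iterate, see~\cite{Leger,GN}. Dvurechensky, Gasnikov and Kroshnin~\cite{DGK} turned a bound on the range of the scaling vectors into a quadratic recurrence for the potential. Range bounds for exact and approximate scalings appear in~\cite{KLRS,ALOW}, and Wang~\cite{Wang1} ran the recurrence against approximate minimizers. Our Lemmas~\ref{lem:compress} and~\ref{lem:compete} are sharp versions of these two steps, with no dependence on the smallest target. Lemma~\ref{lem:end} develops the Hall-type argument of~\cite{LSW}, and plays the role of the local inequality in~\cite{Wang2}. Comparing the last step with an average of steps, as we do in Section~\ref{sec:chi}, is suggested by the classical smoothing estimates for gradient flows~\cite{Brezis}.

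\section{Potential Minimization Viewpoint of the Sinkhorn-Knopp Algorithm}\label{sec:kl}
Rescale $A$ so that its non-zero entries lie in $[\nu,1]$, and call their positions \emph{edges}. Put
\[
p:=r/h,\quad q:=c/h,\quad p^t:=r^{(t)}/h,\quad q^t:=c^{(t)}/h,\quad L:=1+\ln(\Delta/\nu).
\]
By feasibility there is a probability distribution $Z$ on the edges with marginals $p$ and $q$. We write $a_+:=\max(a,0)$, and apply functions to vectors coordinatewise. Let $\kappa_t:=\KL(p\|p^t)=\sum_ip_i\ln(p_i/p^t_i)$. We use two standard lower bounds:
\begin{equation}\label{eq:pinsker}
2\kappa_t\ge\|p-p^t\|_1^2\qquad\text{and}\qquad 2\kappa_t\ge\sum_i\frac{(p_i-p_i^t)^2}{\max(p_i,p_i^t)}.
\end{equation}
The first is Pinsker's inequality. The second is Taylor's theorem for $a\mapsto a\ln(a/b)-a+b$ at $a=b$. The main result of this section is the following.

\begin{theorem}\label{thm:kl}
On every feasible instance and for every $0<\delta\le1$, we have $\kappa_t\le\delta^2$ for all $t\ge C\tau(\delta)$.
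\end{theorem}

We work with the logarithms of the scaling factors. Set $x^0:=0$, $x^{t+1}:=x^t+\ln(p^t/p)$, and $y^t_j:=-\ln\sum_iA_{ij}e^{-x^t_i}$. Then
\[
A^{(t)}_{ij}=c_jA_{ij}e^{y^t_j-x^t_i},\qquad B^{(t)}_{ij}=c_jA_{ij}e^{y^t_j-x^{t+1}_i},\qquad y^{t+1}=y^t-\ln(q^t/q).
\]
The definition of $y^t$ gives
\begin{equation}\label{eq:edge}
y^0_j\ge-\ln\Delta,\qquad\text{and}\qquad y^t_j\le x^t_i+\ln(1/\nu)\ \text{ on every edge }(i,j).
\end{equation}
The algorithm is alternating minimization of the convex function
\[
F(x,y):=\sum_{i,j}q_jA_{ij}e^{y_j-x_i}+p\cdot x-q\cdot y ,
\]
which does not change when a constant is added to all $n+m$ coordinates. Its gradient is $(p-p^t,0)$ at $(x^t,y^t)$ and $(0,q^t-q)$ at $(x^{t+1},y^t)$. Define
\[
f(x):=\min_yF(x,y)=1+p\cdot x+\sum_jq_j\ln\sum_iA_{ij}e^{-x_i},\qquad F^*:=\inf F,\qquad V_t:=f(x^t)-F^* .
\]
The first lemma collects known facts.

\begin{lemma}\label{lem:basic}\leavevmode
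\begin{enumerate}
\item[(a)] $V_t\le\KL(Z\|A^{(t)}/h)$ for every choice of $Z$. In particular, $V_0\le\ln(\Delta/\nu)\le L$.
\item[(b)] $V_t-V_{t+1}=\kappa_t+\KL(q\|q^t)$.
\item[(c)] One Markov kernel maps the pair $(p^t,p)$ to $(q,q^t)$, and another maps $(q,q^t)$ to $(p^{t+1},p)$. Hence $\kappa_t$ is non-increasing, $\min_ip^t_i/p_i$ is non-decreasing, and $\kappa_{t+T}\le V_t/T$ for $T\geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) With $P:=A^{(t)}/h$, we have
\[
F(x^t+a,y^t+b)-F(x^t,y^t)=\sum_{i,j}\big(P_{ij}(e^{b_j-a_i}-1)-Z_{ij}(b_j-a_i)\big).
\]
Minimizing each summand separately shows that this is at least $-\KL(Z\|P)$. For $t=0$, use that $Z_{ij}\le q_j$ and $P_{ij}\ge q_j\nu/\Delta$ on edges.

(b) The first sum in $F$ equals $1$ at every iterate, so $V_t-V_{t+1}=p\cdot(x^t-x^{t+1})+q\cdot(y^{t+1}-y^t)$.

(c) The kernels are $B^{(t)}_{ij}/r_i$, from rows to columns, and $B^{(t)}_{ij}/c^{(t)}_j$, from columns to rows. The two monotonicity claims follow from the data processing inequality and from non-negativity of the kernels. Then (b) gives $T\kappa_{t+T}\le V_t$.
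\end{proof}

\noindent
We will twice use the following fact about a non-increasing real sequence, which is proved by summing the increments of $1/g_t$:
\begin{equation}\label{eq:rec}
\text{if }\ (g_t)_+^2\le K(g_t-g_{t+1})\ \text{ for }0\le t<T,\ \text{ then }\ g_T\le K/T .
\end{equation}

The function $f$ need not have a minimizer. The next lemma shows how close one can get to $F^*$ with a vector of a given range. We will need it for both large and small $s$.

\begin{lemma}\label{lem:compress}
For every $s>0$ there is a $u\in[0,n\ln(1+1/s)]^n$ with $f(u)\le F^*+\ln(1+s/\nu)$.
\end{lemma}
\begin{proof}
By compactness and shift invariance, it suffices to turn any $x$ into a vector $u$ of range at most $n\ln(1+1/s)$ with $f(u)\le f(x)+\ln(1+s/\nu)$. Order the rows so that $x_1\le\dots\le x_n$. We shorten the gaps of $x$ from the top down, starting with $u_n:=0$. Write
\[
\sigma_k:=\sum_{i>k}e^{u_k-u_i},\qquad\text{so that}\qquad\sigma_n=0,\quad \sigma_k=e^{-(u_{k+1}-u_k)}(1+\sigma_{k+1}).
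\]
Let the gap $u_{k+1}-u_k$ be the smallest number in $[0,x_{k+1}-x_k]$ that makes $\sigma_k\le s$, or $x_{k+1}-x_k$ if there is none. Thus $\sigma_k\ge s$ if the gap is positive, and $\sigma_k\le s$ if the gap was shortened.

To bound the range, put $\bar\sigma_k:=\max(\sigma_k,s)$. The product $e^{u_{k+1}-u_k}\bar\sigma_k$ equals $1+\sigma_{k+1}$ if $\sigma_k\ge s$, and equals $s$ otherwise. In both cases it is at most $(1+1/s)\bar\sigma_{k+1}$. Multiplying over $k$ and using $\bar\sigma_1\ge s=\bar\sigma_n$ gives $u_n-u_1\le n\ln(1+1/s)$.

To bound $f(u)$, note that $d_i:=x_i-u_i$ is non-decreasing in $i$. Fix a column $j$, let $i(j)$ be its first non-zero row, and let $k$ be the last index with $d_k=d_{i(j)}$. Either $k=n$ or the $k$th gap was shortened, so $\sigma_k\le s$. Splitting the sum at $k$ and using $u_k\ge u_{i(j)}$, we get
\[
\sum_iA_{ij}e^{-u_i}\le e^{d_{i(j)}}\sum_{i\le k}A_{ij}e^{-x_i}+se^{-u_{i(j)}}\le e^{d_{i(j)}}\Big(1+\frac s\nu\Big)\sum_iA_{ij}e^{-x_i}.
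\]
Hence $f(u)-f(x)\le\ln(1+s/\nu)+\sum_jq_jd_{i(j)}-p\cdot d$. The last two terms add up to $\sum_{i,j}Z_{ij}(d_{i(j)}-d_i)\le0$.
\end{proof}

Next we show that the algorithm competes with any such $u$. The usual argument bounds $x^t-u$ in the maximum norm, which is costly when $u$ is not a fixed point and some targets are small. We bound it in mean square instead, using the rows for its positive part and the columns for its negative part.

\begin{lemma}\label{lem:compete}
Let $R\ge L$, and let $u\in[0,R]^n$ satisfy $f(u)\le F^*+\zeta$. Then $V_T\le13\zeta+48R^2/T$ for all $T\ge1$.
\end{lemma}
\begin{proof}
Every term of $F$ is linear or is a convex function of a difference of two coordinates. So $F$ is submodular: $F(z\wedge z')+F(z\vee z')\le F(z)+F(z')$, where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. Together with convexity, this gives
\begin{align}
\langle-\nabla F(z),(z-z')_+\rangle&\le F(z\wedge z')-F(z)\le F(z')-F^*,\label{eq:sub1}\\
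\langle\nabla F(z),(z'-z)_+\rangle&\le F(z\vee z')-F(z)\le F(z')-F^*.\label{eq:sub2}
\end{align}
Let $v_j:=-R-\ln\sum_iA_{ij}e^{-u_i}$. Then $y^0-R\le v\le y^0$ and $F(u,v+R)=F(u-R,v)=f(u)$. Apply \eqref{eq:sub1} with $z=(x^t,y^t)$, $z'=(u,v+R)$, and \eqref{eq:sub2} with $z=(x^{t+1},y^t)$, $z'=(u-R,v)$, to get
\begin{equation}\label{eq:drift}
\sum_i(p^t_i-p_i)(x^t_i-u_i)_+\le\zeta,\qquad\sum_j(q^t_j-q_j)(v_j-y^t_j)_+\le\zeta .
\end{equation}
The function $\phi(a):=a+a_+^2/2$ is continuously differentiable and has $\phi''\le\phi'$ away from $0$. So $w\mapsto\phi(a+\ln w)$ is concave, and lies below its tangent at $w=1$. That is,
\[
\tfrac12(a+\ln w)_+^2-\tfrac12a_+^2\le a_+(w-1)+(w-1-\ln w).
\]
Take $a=x^t_i-u_i$ and $w=p^t_i/p_i$, and average with respect to $p$. By \eqref{eq:drift}, the quantity $\frac12\sum_ip_i(x^t_i-u_i)_+^2$ grows by at most $\zeta+\kappa_t$ in iteration $t$. In the same way, $\frac12\sum_jq_j(v_j-y^t_j)_+^2$ grows by at most $\zeta+\KL(q\|q^t)$. Both start at $0$, so by Lemma~\ref{lem:basic} both are at most $T\zeta+L$ for $t\le T$.

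By \eqref{eq:edge}, on every edge $u_i-x^t_i\le(v_j-y^t_j)+2R+\ln(\Delta/\nu)\le(v_j-y^t_j)+3R$. Averaging with respect to $A^{(t)}/h$, whose marginals are $p^t$ and $q$, gives $\sum_ip^t_i(u_i-x^t_i)_+^2\le4(T\zeta+L)+18R^2$. As $L\le R^2$, for $t\le T$ we obtain
\[
\sum_ip_i(x^t_i-u_i)_+^2+\sum_ip^t_i(u_i-x^t_i)_+^2\le W:=6T\zeta+24R^2 .
\]
Now let $g_t:=f(x^t)-f(u)$. By convexity, $g_t\le\sum_i(p_i-p^t_i)(x^t_i-u_i)$. A summand is positive only if $p_i>p^t_i$ and $x^t_i>u_i$, or if $p^t_i>p_i$ and $u_i>x^t_i$. Applying Cauchy-Schwarz to these summands with weights $\max(p_i,p^t_i)$, and then \eqref{eq:pinsker}, gives $(g_t)_+^2\le2W\kappa_t\le2W(g_t-g_{t+1})$. By \eqref{eq:rec}, $V_T\le\zeta+g_T\le\zeta+2W/T$.
\end{proof}

The last lemma uses integrality of the targets. Once the error is at most $1$, the entries of $A$ no longer affect the bound.

\begin{lemma}\label{lem:end}
If $\error_1(t)\le1$, then $V_t\le n\|p^t-p\|_1$.
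\end{lemma}
\begin{proof}
Let $P:=A^{(t)}$ and $E:=\error_1(t)$. For a set $I$ of rows and a set $J$ of columns, the mass of $P$ on $I\times J^c$ is at least $r^{(t)}(I)-c(J)\ge r(I)-c(J)-1/2$. Since $r(I)-c(J)$ is an integer, the mass of $2P$ there is at least $r(I)-c(J)$. By the max-flow min-cut theorem, there is a matrix $Y$ with row-sums $r$, column-sums $c$, and $0\le Y\le2P$. Choose one that minimizes $\sum_{i,j}|Y_{ij}-P_{ij}|$.

View $Y_{ij}-P_{ij}$ as a signed flow from row $i$ to column $j$. It has no directed cycle, since canceling one would move $Y$ entrywise towards $P$. It is conserved at the columns and has total supply $E/2$. So it decomposes into simple paths of total value $E/2$, each with at most $2n$ edges, and $\sum|Y_{ij}-P_{ij}|\le nE$. Finally, by Lemma~\ref{lem:basic}(a), the inequality $\ln w\le w-1$, and $|Y_{ij}-P_{ij}|\le P_{ij}$,
\[
hV_t\le\sum_{\text{edges}}Y_{ij}\ln\frac{Y_{ij}}{P_{ij}}\le\sum_{\text{edges}}\frac{(Y_{ij}-P_{ij})^2}{P_{ij}}\le nE.\qedhere
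\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:kl}]
Given $s>0$, put $\zeta:=\ln(1+s/\nu)$ and $R:=\max(L,n\ln(1+1/s))$. Lemmas~\ref{lem:basic}, \ref{lem:compress} and~\ref{lem:compete} give $\kappa_{2T}\le13\zeta/T+48R^2/T^2$. So $O(\zeta/\delta^2+R/\delta)$ iterations suffice. Note also that $L=O(\ln(1+n/\nu))$.

Suppose $\delta\ge1/n$, and take $s=n\delta$. Then $n\ln(1+1/s)\le1/\delta$, and $\ln(1+n/\nu)\le\zeta/\delta$ by concavity. So $R=O(\zeta/\delta)$, and $O(\ln(1+n\delta/\nu)/\delta^2)$ iterations suffice. Since $\kappa_T\le V_0/T$, so do $O(\ln(1+\Delta/\nu)/\delta^2)$.

Suppose $\delta<1/n$, and take $s=\nu n\delta$. Then $\zeta\le n\delta$ and $\ln(1+n/\nu)\le n\ln(1+1/s)$. So $O(\frac n\delta\ln(1+\frac1{\nu n\delta}))$ iterations suffice.

For $\delta<1/h$ we can do better. By the previous case and \eqref{eq:pinsker}, we have $\error_1(t)\le1$ from some time $t_0=O(nh\ln(1+\frac h{\nu n}))$ onwards. For $t\ge t_0$, Lemma~\ref{lem:end} and \eqref{eq:pinsker} give $V_t^2\le2n^2\kappa_t\le2n^2(V_t-V_{t+1})$. By \eqref{eq:rec}, $V_{t_0+T}\le2n^2/T$, and so $\kappa_{t_0+2T}\le2n^2/T^2$. Take $T=\lceil2n/\delta\rceil$.
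\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}, Part 1]
By \eqref{eq:pinsker}, $\error_1(t)\le h\sqrt{2\kappa_t}$. Apply Theorem~\ref{thm:kl} with $\delta=\eps/(2h)$.
\end{proof}

For Part 2 the KL-divergence is not enough. A row whose sum far exceeds its target contributes only linearly to $\kappa_t$, but quadratically to $\error_2(t)^2$. This is the source of the term $1/\eps$ in \eqref{eq:CK}. In Section~\ref{sec:chi} we show that the dimension-free rate $L/t$ holds for the stronger $\chi^2$-divergence too.

\begin{theorem}\label{thm:chi}
Let $\chi^2_t:=\sum_i(p^t_i-p_i)^2/p_i$ and $\mu_t:=\ln(1+\chi_t^2)$. On every feasible instance, $\min(\mu_t,\sqrt{\mu_t})=O(L/t)$ for all $t\ge1$. In particular, $\chi^2_t=O(L/t)$ for all $t\ge CL$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}, Part 2]
Let $\delta:=\eps/\sqrt{\rho h}$. First suppose $\eps\le\rho$. After $O(\tau(\delta))$ iterations we have $\kappa_t\le\delta^2/8$, and so by \eqref{eq:pinsker},
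\[
\sum_i\frac{(r^{(t)}_i-r_i)^2}{\max(r_i,r^{(t)}_i)}\le\frac{\eps^2}{4\rho}\le\frac\rho4 .
\]
A row with $r^{(t)}_i>2\rho$ would contribute more than $\rho/2$. So every denominator is at most $2\rho$, and $\error_2(t)\le\eps$.

Now suppose $\eps>\rho$. Then $\delta^2>\rho/h\ge1/n$, so $n\delta\ge\sqrt n\ge\sqrt\Delta$ and $\tau(\delta)=\Omega(L/\delta^2)$. By Theorem~\ref{thm:chi}, after $O(\tau(\delta))$ iterations $\error_2(t)^2\le\rho h\chi_t^2\le\rho h\delta^2=\eps^2$.
\end{proof}

\section{New Upper Bound on the \texorpdfstring{$\chi^2$}{Chi-Squared}-Divergence}\label{sec:chi}
The quantity $e^{\mu_t}=\sum_ip_ie^{2(x^{t+1}_i-x^t_i)}$ is an exponential moment of a single step. Exponential moments of an \emph{average} of many steps are easier to bound. To connect the two, fix a time $T$, and for $1\le k\le T$ define
\[
G_k:=\sum_jq_je^{(y^T_j-y^{T-k}_j)/k},\qquad H_k:=\sum_ip_ie^{2(x^T_i-x^{T-k}_i)/k},\qquad\Xi_k:=\ln\frac{G_k^2}{H_k}.
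\]
We need two lemmas, which are proved after the theorem. The first says that $\Xi_k$ is small for long windows. The second says that $\Xi_1$ is nearly as large as $\mu_T$, and that $\Xi_k$ can fall only slowly as the window grows, provided that $\mu_t$ changes slowly.

\begin{lemma}\label{lem:long}
We have $\mu_t\le L$ for all $t\ge1$, and $\Xi_k\le20LT/k^2$ for $2\le k\le T$.
\end{lemma}

\begin{lemma}\label{lem:step}
We have $\Xi_1\ge2\mu_T-\mu_{T-1}$. For $2\le k\le T$, the number $D:=\mu_{T-k}-\Xi_{k-1}$ is non-negative, and
\[
\Xi_k\ge\Xi_{k-1}-\frac{\psi(D)}k,\qquad\text{where }\ \psi(D):=D-1+e^{-D/2}.
\]
\end{lemma}

\noindent
On $[0,\infty)$ the function $\psi$ is increasing and convex, with $\psi(D)\le D$. Since $\psi(0)=0$ and $\psi(1)<2/3$, we also have $\psi(D)\le2D/3$ on $[0,1]$. This saving near $0$ is what avoids the loss of a factor $\ln T$ below.

\begin{proof}[\bf Proof of Theorem~\ref{thm:chi}]
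Let $\theta(\mu):=\min(\mu,\sqrt\mu)$. Given $t$, choose $T\in\{1,\dots,t\}$ to maximize $T\theta(\mu_T)$, and write $\mu:=\mu_T$. It suffices to show that $T\theta(\mu)=O(L)$, and we may assume $\mu>0$. Since $\theta(a\mu)\ge\sqrt a\,\theta(\mu)$ for $a\ge1$, the choice of $T$ gives
\begin{equation}\label{eq:slow}
\mu_{T-k}\le\mu(1-k/T)^{-2}\le\mu+\eta k\qquad\text{for }0\le k\le T/2,\ \text{ where }\eta:=6\mu/T .
\end{equation}
Put $\ell:=1+(\ln\mu)_+$. We have $\theta(\mu)\le4\mu/\ell^2$, because $(1+\ln\mu)^2\le4\sqrt\mu$ for $\mu\ge1$. If $T<100\ell$, then $T\theta(\mu)\le400\mu\le400L$ and we are done. Otherwise let $K:=\lfloor T/(24\ell)\rfloor\ge4$, and define
\[
g_k:=\frac{\mu+\eta k-\Xi_{k-1}}k\qquad(2\le k\le K).
\]
By Lemma~\ref{lem:step} and \eqref{eq:slow}, we have $g_2\le3\eta/2$ and $kg_k\ge\mu_{T-k}-\Xi_{k-1}\ge0$. For $k<K$ the lemma therefore gives
\[
(k+1)g_{k+1}\le kg_k+\eta+\psi(kg_k)/k .
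\]
If $g_k\le3\eta$ and $3\eta k\le1$, the right side is at most $3\eta k+\eta+2\eta$, so $g_{k+1}\le3\eta$. For every $k$, the bound $\psi(D)\le D$ gives $g_{k+1}\le g_k+\eta/(k+1)$. Using the first estimate while $3\eta k\le1$ and the second afterwards, we get
\[
g_K\le\eta\big(3+(\ln(3\eta K))_+\big).
\]
Since $\eta K\le\mu/(4\ell)$, it follows that
\[
\Xi_{K-1}=\mu+\eta K-Kg_K\ge\mu-\frac\mu{4\ell}\big(2+(\ln\mu)_+\big)\ge\frac\mu2 .
\]
On the other hand $K-1\ge T/(48\ell)$, so Lemma~\ref{lem:long} gives $\Xi_{K-1}=O(L\ell^2/T)$. Hence $T\theta(\mu)\le4T\mu/\ell^2=O(L)$.
\end{proof}

Both lemmas use the data processing inequality for the $\chi^2$-divergence. By Lemma~\ref{lem:basic}(c), it gives
\begin{equation}\label{eq:dp}
e^{\mu_{t+1}}\le\sum_j\frac{q_j^2}{q^t_j}=\sum_jq_je^{y^{t+1}_j-y^t_j}\le e^{\mu_t}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Fix $0<\lambda\le1$, and let $\Phi_t:=\sum_ip_ie^{\lambda x^t_i}$ and $\Psi_t:=\sum_jq_je^{-\lambda y^t_j}$. Averaging \eqref{eq:edge} with respect to $Z$ gives
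\begin{equation}\label{eq:yx}
\sum_jq_je^{\lambda y^t_j}\le\nu^{-\lambda}\Phi_t .
\end{equation}
For $\lambda=1$ we have $\Phi_1=1$, so \eqref{eq:dp}, \eqref{eq:yx} and $y^0\ge-\ln\Delta$ give $e^{\mu_t}\le e^{\mu_1}\le\Delta/\nu$ for $t\ge1$. This is the first claim.

For the second, H\"older's inequality gives
\[
\Phi_{t+1}\le\Phi_t^{1-\lambda}\Big(\sum_ip^t_ie^{\lambda x^t_i}\Big)^\lambda,\qquad
\Psi_{t+1}\le\Psi_t^{1-\lambda}\Big(\sum_jq^t_je^{-\lambda y^t_j}\Big)^\lambda .
\]
By Jensen's inequality within each column, followed by \eqref{eq:yx},
\[
\sum_ip^t_ie^{\lambda x^t_i}=\sum_jq_j\sum_iA_{ij}e^{y^t_j-x^t_i}e^{\lambda x^t_i}\le\sum_jq_j\big(\Delta e^{y^t_j}\big)^\lambda\le e^{\lambda L}\Phi_t .
\]
Hence $\Phi_t\le e^{\lambda^2Lt}$.

Turning to $\Psi_t$, feasibility gives $p^0_i\ge\frac\nu\Delta\sum_{j:A_{ij}>0}q_j\ge e^{-L}p_i$. By Lemma~\ref{lem:basic}(c), $p^t\ge e^{-L}p$ for all $t$. With \eqref{eq:edge}, this gives $x^{t+1}_i\ge y^t_j-2L$ on every edge. Therefore
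\begin{align*}
\sum_jq^t_je^{-\lambda y^t_j}&=\sum_{\text{edges}}\big(B^{(t)}_{ij}/h\big)^{1-\lambda}(q_jA_{ij})^\lambda e^{-\lambda x^{t+1}_i}\\
&\le\Big(\sum_ip_ie^{-\lambda x^{t+1}_i}\Big)^{1-\lambda}\Big(\sum_{i,j}q_jA_{ij}e^{-\lambda x^{t+1}_i}\Big)^\lambda
\le\big(e^{2\lambda L}\Psi_t\big)^{1-\lambda}\big(\Delta e^{2\lambda L}\Psi_t\big)^\lambda\le e^{3\lambda L}\Psi_t ,
\end{align*}
where the first factor was bounded by averaging with respect to $Z$. Hence $\Psi_t\le\Delta^\lambda e^{3\lambda^2Lt}$.

Now take $\lambda=2/k$. By Cauchy-Schwarz and \eqref{eq:yx}, $G_k^2\le\nu^{-\lambda}\Phi_T\Psi_{T-k}\le e^{\lambda L+4\lambda^2LT}$. By Jensen's inequality, $\ln H_k\ge\lambda\,p\cdot(x^T-x^{T-k})=-\lambda\sum_{t=T-k}^{T-1}\kappa_t\ge-\lambda L$. So $\Xi_k\le4L/k+16LT/k^2\le20LT/k^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We have $H_1=e^{\mu_{T-1}}$, and $G_1\ge e^{\mu_T}$ by \eqref{eq:dp}. This gives the bound on $\Xi_1$.

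Now let $k\ge2$ and $t:=T-k$, and abbreviate $G:=G_{k-1}$, $H:=H_{k-1}$, $M:=e^{\mu_t}$. Draw $(i,j)$ from $B^{(t)}/h$. Then $i$ has law $p$, $j$ has law $q^t$, and $i$ given $j$ has law $A_{ij}e^{y^{t+1}_j-x^{t+1}_i}$. Consider the random variables
\[
a:=e^{(x^T_i-x^{t+1}_i)/(k-1)},\qquad b:=e^{(y^T_j-y^{t+1}_j)/(k-1)},\qquad w:=e^{x^{t+1}_i-x^t_i},\qquad\omega:=e^{y^{t+1}_j-y^t_j}=\frac{q_j}{q^t_j}.
\]
The definitions of $y^t$ and $y^T$ give $\E[w\mid j]=\omega$ and $\E[a^{-(k-1)}\mid j]=b^{-(k-1)}$. By Jensen's inequality, the latter implies $\E[a\mid j]\ge b$. Consequently,
\[
G=\E[b\omega]=\E[bw],\qquad H=\E[a^2],\qquad M=\E[w^2],\qquad\E[ab]\ge\E[b^2].
\]
Put $I:=\E[aw]/\sqrt{HM}$ and $J:=\E[b^2]/H$. By Cauchy-Schwarz, both lie in $(0,1]$, and $e^{-D/2}=G/\sqrt{HM}\le\sqrt J\le1$. So $D\ge0$.

We lengthen the window by one step. As $z^{-1/k}$ is convex and $z^{2/k}$ is concave, Jensen's inequality gives
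\[
G_k=\E\big[b\omega\,(b/\omega)^{-1/k}\big]\ge G\Big(\frac{\E[b^2]}G\Big)^{-1/k},\qquad
H_k=\E\big[a^2(w/a)^{2/k}\big]\le H\Big(\frac{\E[aw]}H\Big)^{2/k}.
\]
Therefore
\[
k(\Xi_{k-1}-\Xi_k)\le2\ln\frac{\E[b^2]\,\E[aw]}{GH}=D+2\ln(IJ).
\]
It remains to show that $2\ln(IJ)\le e^{-D/2}-1$. Let $\hat a:=a/\sqrt H$, $\hat b:=b/\sqrt H$ and $\hat w:=w/\sqrt M$. Then
\[
\E(\hat a-\hat b)^2\le1-J,\qquad\E(\hat a-\hat w)^2=2(1-I),\qquad\E(\hat b-\hat w)^2=J+1-2e^{-D/2}.
\]
The third quantity is at most twice the sum of the first two. Rearranging,
\[
2(1-e^{-D/2})\le3(1-J)+4(1-I)\le-4\ln(IJ).\qedhere
\]
\end{proof}

\section{Lower Bounds on the Number of Iterations}\label{sec:lower}
All three regimes are attained by one family of instances. For positive integers $k$ and $\gamma\le M$, and for $0<\beta\le1$, the \emph{chain} is the square matrix of order $N:=2k+1$ with $A_{ii}=\beta$, $A_{i,i+1}=1$ and no other non-zero entries. Its targets are $r_i=c_i=M$, except for a bottleneck $r_{k+1}=c_{k+1}=\gamma$ in the middle. A diagonal matrix shows that it is feasible. Since $A^{(t)}$ has the correct column-sums,
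\begin{equation}\label{eq:cut}
A^{(t)}_{\ell,\ell+1}=\sum_{i\le\ell}(r^{(t)}_i-r_i)\le\tfrac12\error_1(t)\qquad(1\le\ell<N).
\end{equation}
A small error forces $x^t$ to fall steeply along the chain, while the bottleneck limits how fast the two halves can move apart.

\begin{lemma}\label{lem:chain}
Let $k\ge6$ and $\eps\le\gamma/2$. If $\error_1(t)\le\eps$ on the chain, then $t\ge\dfrac{k^2M}{6\gamma}\ln\dfrac{3M}{2\eps\beta}$.
\end{lemma}
\begin{proof}
Let $\lambda:=\ln\frac{3M}{2\eps\beta}$. By Lemma~\ref{lem:basic}(a), $V_0\le\ln(2/\beta)\le\lambda$. By \eqref{eq:cut}, $A^{(t)}_{\ell,\ell+1}\le\eps/2\le c_{\ell+1}/4$, and so
\[
\beta e^{x^t_\ell-x^t_{\ell+1}}=\frac{A^{(t)}_{\ell+1,\ell+1}}{A^{(t)}_{\ell,\ell+1}}\ge\frac{3c_{\ell+1}}{2\eps}.
\]
Thus $x^t_\ell-x^t_{\ell+1}$ is at least $\lambda$ for $\ell\ne k$, and is positive for $\ell=k$. Let $\bar x$ be the mean of $x^t_1,\dots,x^t_k$. Then $x^t_{k+1}\le\bar x$, and $x^t_{i+k+1}\le x^t_i-k\lambda$ for $1\le i\le k$. The last $k$ rows carry at least a third of the total target, so $p\cdot x^t\le\bar x-k\lambda/3$. Since $p\cdot x^t=-\sum_{s<t}\kappa_s\ge-V_0\ge-\lambda$, we get $\bar x\ge k\lambda/6$. On the other hand, by $\ln w\le w-1$ and \eqref{eq:cut},
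\[
kM\bar x=\sum_{s<t}\sum_{i\le k}r_i\ln\frac{r^{(s)}_i}{r_i}\le\sum_{s<t}A^{(s)}_{k,k+1}\le\gamma t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\gamma=M$, $\beta=1$ and $\eps\le M/9$. If $\error_1(t)\le\eps$ on the chain, then $t\ge k^2M/(4\eps)$.
\end{lemma}
\begin{proof}
Let $\alpha_\ell:=A^{(t)}_{\ell,\ell+1}/M$ for $1\le\ell<N$, and $\alpha_0=\alpha_N=0$. The row step and the column step replace these numbers by
\[
\alpha'_\ell=\frac{\alpha_\ell}{1-\alpha_{\ell-1}+\alpha_\ell}\qquad\text{and then}\qquad\alpha''_\ell=\frac{\alpha'_\ell}{1-\alpha'_{\ell+1}+\alpha'_\ell}.
\]
Both maps are non-decreasing in every coordinate on $[0,1)^{N-1}$. With $w_\ell:=1-\alpha_{\ell-1}+\alpha_\ell$, their composition is
\[
\frac1{\alpha''_\ell}=1+\frac{1-\alpha_\ell}{\alpha_\ell}\cdot\frac{w_\ell}{w_{\ell+1}}.
\]
Apply it to the parabola $\alpha_\ell=\ell(N-\ell)/K$, where $K\ge N^2$. Here $w_\ell-w_{\ell+1}=2/K$ and $w_{\ell+1}\ge1/2$. So $1/\alpha''_\ell\le(1+4/K)/\alpha_\ell$, that is, $\alpha''_\ell\ge\ell(N-\ell)/(K+4)$.

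The algorithm starts from $\alpha_\ell=1/2\ge\ell(N-\ell)/N^2$. By monotonicity and induction, $\alpha_\ell\ge\ell(N-\ell)/(N^2+4t)$ at time $t$. Now \eqref{eq:cut} with $\ell=k$ gives $\eps\ge2Mk^2/(9k^2+4t)$, and the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Let $\delta:=\eps/h$ and $M_0:=\lfloor h/n\rfloor\ge h/(2n)$. It suffices to build a square instance with at most $n/2$ rows and with targets at most $M_0$. We then append an identity block to reach order $n$, and spread the rest of $h$ over it as evenly as possible. The new targets lie between $1$ and $3h/n$, and the new block never has any error.

First suppose $\eps>M_0/2$, so that $\delta>1/(4n)$. Put
\[
b:=\lceil2\eps/M_0\rceil\in[2n\delta,8n\delta],\qquad k:=\lfloor n/(6b)\rfloor\ge\lfloor1/(48\delta)\rfloor\ge6,\qquad d:=\min(\Delta-1,b).
\]
Take a matrix of $(2k+1)\times(2k+1)$ blocks, each of order $b$. Its diagonal blocks are $\nu$ times the identity, each superdiagonal block is a zero-one circulant with $d$ ones per row and column, and all other blocks vanish. All targets are $M_0$. By induction, the scaling factors stay constant on each block of rows and each block of columns. So the block sums evolve exactly as the chain with $M=\gamma=bM_0\ge2\eps$ and $\beta=\nu/d$, and the $\ell_1$-errors agree. Lemma~\ref{lem:chain} gives
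\[
t\ge\frac{k^2}6\ln\frac{3d}\nu=\Omega\Big(\frac1{\delta^2}\ln\Big(1+\frac{2d}\nu\Big)\Big).
\]
If $\delta\ge1/n$, this is $\Omega(\tau(\delta))$ because $2d\ge\min(\Delta,n\delta)$. If $1/(4n)<\delta<1/n$, it is $\Omega(\tau(1/n))=\Omega(\tau(\delta))$.

Now suppose $\eps\le M_0/2$, so that $\delta<1/n$, and let $\eps':=\max(\eps,1)$. Use the chain with $k=\lfloor n/6\rfloor$, $M=M_0$, $\beta=\nu$ and $\gamma=\lceil2\eps\rceil\le\min(M_0,3\eps')$. Since $\frac{3M_0}{2\eps\nu}\ge1+\frac h{2\nu n\eps'}$, Lemma~\ref{lem:chain} gives
\[
t=\Omega\Big(\frac{nh}{\eps'}\ln\Big(1+\frac h{\nu n\eps'}\Big)\Big).
\]
For $\eps>1/9$ this is $\Omega(\tau(\delta))$. For $\eps\le1/9$ it matches the first term in the third line of $\tau$. The chain of Lemma~\ref{lem:tail}, with the same $k$ and $M$, gives $t=\Omega(nh/\eps)$, which matches the second term. We use whichever of the two chains gives the larger bound.

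The claim about the $\ell_2$-error follows from $\error_1(t)\le\sqrt n\,\error_2(t)$.
\end{proof}

\begin{remark}
The theorem of~\cite{CK} also allows the algorithm to return $B^{(t)}$. By Lemma~\ref{lem:basic}(c), $\|c^{(t)}-c\|_1\ge\error_1(t+1)$, so this changes the lower bounds by at most one iteration.
\end{remark}

\end{document}
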